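\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{Conditional resets at arbitrary random times: a criterion for stationarity and a universal speed limit on dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum system that is measured at random times and reset to a state selected by the outcome. When does such a system become stationary, and how fast can it do so? We treat any static Hamiltonian, any finite set of reset states and any non-lattice distribution of waiting times. At long times, conditional resetting is shown to be equivalent to resetting to one effective state. A stationary state exists if and only if the mean waiting time is finite or the effective state is supported on bound states. With an infinite mean, the retained probability is exactly the bound-state weight. The criterion extends to periodically driven systems under a mixing condition. We also prove that, with an infinite mean, dephasing from the slowest reset state is never faster than $t^{-1/2}$. For unconditional resets we obtain a sharp inequality: for every static Hamiltonian, the time-averaged purity is minimized by the scale-free limit of power-law waiting times with exponent $1/2$. For the tight-binding model, arbitrarily weak disorder restores stationarity at infinite mean, whereas a running periodic field destroys it under exponential resetting.
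\end{abstract}
\maketitle

\section{Introduction}

Stochastic resetting can confine a process that would otherwise spread forever~\cite{EM,review}. Whether it succeeds depends on the waiting times between resets. For classical diffusion, a stationary state requires a finite mean waiting time~\cite{classical}.

Quantum resetting was first studied at a constant rate~\cite{MSM}, and was later applied to the tight-binding model (TBM), with and without a periodic field~\cite{DDG}. Reference~\cite{Perfetto} introduced conditional resetting, in which a measurement selects the reset state. Steady states for general waiting times of finite mean are treated there and in the recent Refs.~\cite{Murauer,Freedman}. Driven spin chains~\cite{Ghosh} and resetting with memory~\cite{deMauro} have also been examined. Less is known when the mean is infinite. Reference~\cite{Sevilla} considered unconditional resets, a discrete non-degenerate spectrum and L\'evy waiting times. Assuming that a long-time limit exists, it identified the limit as the diagonal ensemble. Reference~\cite{Das} showed that a particular quantum walk under unconditional power-law restart retains its flat-band profile at each fixed site.

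Our starting point is the work of Acharya and Gupta~\cite{AG} on the TBM with conditional resets to two sites. They derived the stationary site-occupation probability for exponential waiting times and gave a counterpart for a periodic field. From simulations with power-law waiting times, they concluded that stationarity is decided by whether the mean is finite.

We go beyond these results in three steps.
(i) We reduce conditional resetting to unconditional resetting, without assumptions on the moments or the tail of the waiting-time distribution.
(ii) We obtain the long-time state for an arbitrary spectrum, and with it a necessary and sufficient condition for stationarity.
(iii) We find a limit on how fast renewal resetting can dephase a closed system, and the protocol that saturates it.
In the static case with finite mean, our formula is the known one~\cite{Perfetto,Freedman}. To our knowledge, the general infinite-mean result, its driven version and the speed limit are new.

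The infinite-mean case needs a separate argument because the renewal theorem then gives only a vanishing reset rate. The usual remedy is to assume a regularly varying tail, as in Ref.~\cite{PGS}. We show instead that the distribution of the time since the last reset becomes invariant under translations. Averaging over resets then acts as a long-time average of the unitary dynamics.

Section~\ref{sec:general} contains the general results. Section~\ref{sec:TBM} recalls the TBM, and Sec.~\ref{sec:reset} applies the results to it. Section~\ref{sec:power} treats power-law waiting times, and Sec.~\ref{sec:concl} concludes. The longer proofs are in four appendices. All results are analytical.

\section{The general framework}
\label{sec:general}

Let $U(t,t')$ be a jointly strongly continuous unitary propagator on a separable Hilbert space, and write $\U(t,t')\rho=U(t,t')\rho\,U^\dagger(t,t')$. In the \emph{static} case, $U(t,t')=\ee^{-\ii H(t-t')}$ for an arbitrary self-adjoint $H$, so that $\U(t,t')=\ee^{-\ii\mathcal{L}(t-t')}$ with $\mathcal{L}$ the Liouville operator. In the \emph{driven} case, $U(t+\T,t'+\T)=U(t,t')$, and resets do not affect the drive. The trace norm is $\|\cdot\|_1$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

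A conditional reset is the map
\begin{equation}
\rho\mapsto\sum_{k=1}^{K}\Tr(M_k\rho)\,\sigma_k,\qquad M_k\ge0,\qquad \sum_{k=1}^K M_k=I,
\label{eq:reset}
\end{equation}
where $\sigma_1,\dots,\sigma_K$ are density operators. We count the initial state among the $\sigma_k$, with $M_k=0$ if no reset produces it. The row vector that selects its label is $\nu$. A reset to $\sigma_j$ at time $t'$, followed by the next reset at time $t$, leads to $\sigma_k$ with probability
\begin{equation}
\Omega_{jk}(t',t)=\Tr[M_k\,\U(t,t')\sigma_j].
\end{equation}
In the static case we write this stochastic matrix as $\Omega(t-t')$.

Resets occur at times $t_n=\tau_1+\dots+\tau_n$, with $t_0=0$. The $\tau_n\in(0,\infty)$ are independent, with distribution $p(\dd\tau)$ and survival probability $F(t)=\mathrm{Prob}(\tau>t)$. We assume only that $p$ is \emph{non-lattice}, that is, not concentrated on the multiples of one number. Every distribution with a density qualifies. Let $A_t$ be the age, the time elapsed since the last $t_n\le t$, and let $j_t$ be the label chosen at that instant. Averaging over times and outcomes gives
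\begin{equation}
\rb(t)=\big\langle\U(t,t-A_t)\,\sigma_{j_t}\big\rangle .
\label{eq:rho}
\end{equation}

We use three classical facts~\cite{Feller}.
\begin{itemize}
\item[(R1)] The mean number of resets in $(t,t+h]$ tends to $h/\langle\tau\rangle$ as $t\to\infty$. The limit is zero if $\langle\tau\rangle=\infty$ (Blackwell).
\item[(R2)] If $\langle\tau\rangle<\infty$, then $A_t$ converges in distribution to the density $F(a)/\langle\tau\rangle$.
\item[(R3)] If $F(t)\sim\mathrm{const}\times t^{-\alpha}$ with $0<\alpha<1$, then $A_t/t$ converges in distribution to the density $\pi^{-1}\sin(\pi\alpha)\,x^{-\alpha}(1-x)^{\alpha-1}$ on $(0,1)$ (Dynkin--Lamperti).
\end{itemize}

\subsection{Reduction to one effective reset state}

The label and the age in Eq.~\eqref{eq:rho} are correlated, because both depend on the same waiting times. To describe how they decouple, we introduce weights $\Theta_k$. In the static case, define
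\begin{equation}
\Ob=\int p(\dd\tau)\,\Omega(\tau),\qquad
\Ob^{\infty}=\lim_{n\to\infty}\frac1n\sum_{l=1}^n\Ob^{\,l},\qquad
\Theta=\nu\,\Ob^\infty .
\label{eq:Theta}
\end{equation}
This limit exists for every finite stochastic matrix, so no condition on the protocol is needed.

In the driven case, consider the backward products
\begin{equation}
G_n(t')=\Omega(t'-t_n,t'-t_{n-1})\cdots\Omega(t'-t_1,t').
\label{eq:G}
\end{equation}
We impose the following \emph{mixing condition}: for each $t'$ there is an $n$ such that, with positive probability, $G_n(t')$ has a strictly positive column. It holds automatically for the driven TBM (Sec.~\ref{sec:forcing}). Appendix~\ref{app:driven} shows that the equation
\begin{equation}
\Theta(t')=\int p(\dd\tau)\,\Theta(t'-\tau)\,\Omega(t'-\tau,t')
\label{eq:Thetadriven}
\end{equation}
then has a unique solution in probability vectors, and that it is continuous and $\T$-periodic.

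In both cases, the effective reset state is $\sigma_*(t')=\sum_k\Theta_k(t')\sigma_k$. It is constant in the static case.

\medskip\noindent\textbf{Result 1.} \emph{For every non-lattice $p$, with finite or infinite mean,}
\begin{equation}
\lim_{t\to\infty}\big\|\rb(t)-\big\langle\U(t,t-A_t)\,\sigma_*(t-A_t)\big\rangle\big\|_1=0 .
\label{eq:reduction}
\end{equation}

The proof is in Appendices~\ref{app:static} and~\ref{app:driven}. At long times, the measurements therefore matter only through $\Theta$.

\subsection{Criterion for a stationary state}

Suppose first that $\langle\tau\rangle<\infty$. For $\|O\|\le1$, the functions $a\mapsto\Tr[O\,\U(t,t-a)\sigma_*(t-a)]$ are bounded and equicontinuous, uniformly in $O$ and $t$. Convergence in distribution is uniform over such a family. Hence (R2) and Eq.~\eqref{eq:reduction} give
\begin{equation}
\lim_{t\to\infty}\Big\|\rb(t)-\frac{1}{\langle\tau\rangle}\int_0^\infty\dd a\,F(a)\,\U(t,t-a)\,\sigma_*(t-a)\Big\|_1=0 .
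\label{eq:finite}
\end{equation}

For an infinite mean, the spectrum decides the outcome. Let $\Pi_\epsilon$ be the eigenprojectors of $H$ in the static case and of $W=U(\T,0)$ in the driven case. There may be none. We call vectors in the range of $\sum_\epsilon\Pi_\epsilon$ bound states, and define
\begin{equation}
\sigma_D=\sum_\epsilon\Pi_\epsilon\sigma_*\Pi_\epsilon\quad\text{(static)},\qquad
\sigma_D=\sum_\epsilon\Pi_\epsilon\Big[\frac1\T\int_0^\T\dd t'\,\U(0,t')\sigma_*(t')\Big]\Pi_\epsilon\quad\text{(driven)}.
\label{eq:sigmaD}
\end{equation}
The bound-state weight is $Z=\Tr\sigma_D\in[0,1]$. Appendix~\ref{app:infinite} proves the following.

\medskip\noindent\textbf{Result 2.} \emph{For every non-lattice $p$ with $\langle\tau\rangle=\infty$,}
\begin{equation}
\lim_{t\to\infty}\big\|\rb(t)-\U(t,0)\,\sigma_D\big\|_2=0 .
\label{eq:infinite}
\end{equation}
\emph{If $Z=1$, the convergence holds in trace norm. If $Z<1$, the trace-norm distance from $\rb(t)$ to any fixed compact set of density operators is asymptotically at least $1-Z$. Together with Eq.~\eqref{eq:finite}, this shows that $\rb(t)$ approaches a normalized stationary state (static case) or $\T$-periodic state (driven case) in trace norm if and only if}
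\begin{equation}
\langle\tau\rangle<\infty\qquad\text{or}\qquad Z=1 .
\label{eq:criterion}
\end{equation}

In the static case $\U(t,0)\sigma_D=\sigma_D$. The condition $Z=1$ then says that every $\sigma_k$ with $\Theta_k>0$ is supported on bound states. Equation~\eqref{eq:infinite} is an analogue of the RAGE theorem~\cite{RS}, by which the continuous-spectrum part of a state leaves every finite region on time average. Here no time average is needed, even for singular continuous spectrum.

\subsection{A universal speed limit on dephasing}
\label{sec:speed}

We now take $H$ static and ask how fast $\sigma_D$ can be approached. The operator $\mathcal{L}$ is self-adjoint on the space of Hilbert--Schmidt operators. Let $\mu(\dd\omega)$ be its spectral measure in the vector $\sigma_*$. For a discrete spectrum, $\mu$ gives weight $|\langle E|\sigma_*|E'\rangle|^2$ to the frequency $E-E'$.

Consider first unconditional resets, with $K=1$ and $\rho(0)=\sigma_*$. The purity is
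\begin{equation}
\Tr\rb(t)^2=\int\mu(\dd\omega)\,|c_\omega(t)|^2,\qquad c_\omega(t)=\langle\ee^{-\ii\omega A_t}\rangle .
\label{eq:purity}
\end{equation}
A tilde will denote a Laplace transform. For $\mathrm{Re}\,z>0$ we have $z\widetilde F(z)=1-\widetilde p(z)\neq0$. Summing over the number of resets gives
\begin{equation}
\widetilde c_\omega(z)=\frac{\widetilde F(z+\ii\omega)}{z\,\widetilde F(z)} .
\label{eq:claplace}
\end{equation}
Pair the point $z=s+\ii y$ with $z'=s-\ii(y+\omega)$. Then $z'$ is the complex conjugate of $z+\ii\omega$, and $z'+\ii\omega$ is the conjugate of $z$. Since $F$ is real, the waiting-time distribution cancels from the product:
\begin{equation}
|\widetilde c_\omega(z)|\,|\widetilde c_\omega(z')|=\frac{1}{|z|\,|z+\ii\omega|}.
\label{eq:duality}
\end{equation}
Plancherel's theorem, symmetrized under $y\to-y-\omega$, now yields
\begin{align}
\int_0^\infty\dd t\,\ee^{-2st}|c_\omega(t)|^2
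&=\int_{-\infty}^\infty\frac{\dd y}{2\pi}\,\frac{|\widetilde c_\omega(z)|^2+|\widetilde c_\omega(z')|^2}{2}\nonumber\\
&\ge\int_{-\infty}^\infty\frac{\dd y}{2\pi}\,\frac{1}{|z|\,|z+\ii\omega|}
=\int_0^\infty\dd t\,\ee^{-2st}J_0^2(\omega t/2).
\label{eq:cbound}
\end{align}
The last step uses that $[z(z+\ii\omega)]^{-1/2}$ is the Laplace transform of
\begin{equation}
\ee^{-\ii\omega t/2}J_0(\omega t/2)=\int_0^t\frac{\dd a\;\ee^{-\ii\omega a}}{\pi\sqrt{a(t-a)}},
\label{eq:arcsine}
\end{equation}
where $J_n$ is the Bessel function of the first kind. The density in Eq.~\eqref{eq:arcsine} is L\'evy's arcsine law. By (R3) and scaling, it is the limiting law of $A_t$ at fixed $t$ when $F(t)=\min\{1,(\tau_0/t)^{1/2}\}$ and $\tau_0\to0$. We integrate Eq.~\eqref{eq:cbound} against $\mu$, and use dominated convergence for this limit, to obtain the following.

\medskip\noindent\textbf{Result 3.} \emph{For unconditional resets, every static $H$, every reset state $\sigma_*$, every $p$ (lattice or not) and every $s>0$,}
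\begin{equation}
\int_0^\infty\dd t\,\ee^{-st}\,\Tr\rb(t)^2\ \ge\ \int_0^\infty\dd t\,\ee^{-st}\,\Tr\rho_{\rm arc}(t)^2,\qquad
\rho_{\rm arc}(t)=\int_0^t\frac{\dd a\;\ee^{-\ii Ha}\sigma_*\ee^{\ii Ha}}{\pi\sqrt{a(t-a)}} .
\label{eq:puritybound}
\end{equation}
\emph{The right side is the infimum over $p$. It is approached by power-law waiting times with exponent $1/2$ as the cutoff $\tau_0\to0$.}

\medskip
The optimal protocol is thus independent of the Hamiltonian, the state and the observation time $1/s$. The same inequality holds for $\|\rb(t)-\sigma_D\|_2^2$, since this only removes $\omega=0$ from Eq.~\eqref{eq:purity}.

Equation~\eqref{eq:duality} expresses a trade-off. Frequent resets keep restoring the coherence of the reset state. Rare resets fail to randomize the phase accumulated since $t=0$. Suppressing either contribution enhances the other. Appendix~\ref{app:speed} shows that feedback does not remove this obstruction.

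\medskip\noindent\textbf{Result 4.} \emph{Let $H$ be static and $\langle\tau\rangle=\infty$. Consider any protocol~\eqref{eq:reset} for which $\Ob$ has a unique invariant probability vector, and let $\rb_j(t)$ start from $\sigma_j$. Then}
\begin{equation}
\sum_{j=1}^K\limsup_{t\to\infty}\;t\,\|\rb_j(t)-\sigma_D\|_2^2\ \ge\ \frac1{2\pi}\int_{\omega\ne0}\mu(\dd\omega)\,\frac{|1-\widetilde p(\ii\omega)|}{|\omega|}.
\label{eq:speed}
\end{equation}

The integrand is positive for non-lattice $p$. Unless $\sigma_*$ commutes with $H$, there is therefore a reset state from which the distance to $\sigma_D$ is not $o(t^{-1/2})$. Section~\ref{sec:power} shows that the exponent $1/2$ is attained.

\section{The tight-binding model}
\label{sec:TBM}

On the infinite chain, in a continuous $\T$-periodic field $f(t)$, the Hamiltonian is
\begin{equation}
H(t)=-\frac\gamma2\sum_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+f(t)\sum_n n\,|n\rangle\langle n| .
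\label{eq:H}
\end{equation}
Define $\eta(t)=\int_0^t\dd t'f(t')$, $w(t)=\int_0^t\dd t'\,\ee^{\ii\eta(t')}$ and $R(t,t')=|w(t)-w(t')|$. In the interaction picture with respect to the field, evolution from $t'$ to $t$ multiplies the Bloch state of momentum $q$ by $\exp[\ii\gamma R(t,t')\cos(q+\phi)]$, with $\phi$ independent of $q$. Consequently~\cite{DK},
\begin{equation}
|\langle m|U(t,t')|n\rangle|^2=J_{m-n}^2\big(\gamma R(t,t')\big).
\label{eq:prop}
\end{equation}
The displacement $m-n$ has mean zero and variance $\gamma^2R^2/2$. Without a field, $R(t,t')=|t-t'|$ and $H$ has no eigenvectors.

\section{TBM subject to conditional resetting at arbitrarily distributed times}
\label{sec:reset}

The protocol of Ref.~\cite{AG} starts from a site $n_0$ and has reset sites $n_l<0<n_r$. It is the case of Eq.~\eqref{eq:reset} with $\sigma_k=|n_k\rangle\langle n_k|$ for $k=l,r$, and
\begin{equation}
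M_r=\tfrac12|0\rangle\langle0|+\sum_{n\ge1}|n\rangle\langle n|,\qquad M_l=I-M_r .
\end{equation}
The switching probabilities are $\Omega_{rl}=\chi_{n_r}(\gamma R)$ and $\Omega_{lr}=\chi_{|n_l|}(\gamma R)$, where $\chi_n(x)=\frac12J_n^2(x)+\sum_{m>n}J_m^2(x)$. For $x>0$, $J_m(x)$ is nonzero at all large $|m|$. The columns $l$ and $r$ of $\Omega$ are therefore strictly positive whenever $R>0$.

\subsection{Site-occupation probability}

Let $f=0$ and $\overline P_m(t)=\langle m|\rb(t)|m\rangle$. Equation~\eqref{eq:Theta} gives
\begin{equation}
\Theta_r=1-\Theta_l=\frac{\langle\chi_{|n_l|}(\gamma\tau)\rangle}{\langle\chi_{|n_l|}(\gamma\tau)\rangle+\langle\chi_{n_r}(\gamma\tau)\rangle}.
\end{equation}
For a finite mean, Eq.~\eqref{eq:finite} gives the stationary profile
\begin{equation}
\overline P_m^{\rm st}=\frac1{\langle\tau\rangle}\sum_{k=l,r}\Theta_k\int_0^\infty\dd a\,F(a)\,J^2_{m-n_k}(\gamma a).
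\end{equation}
With $F(a)=\ee^{-\lambda a}$, this is the stationary solution of Ref.~\cite{AG}. For an infinite mean, $\sigma_D=0$, and Eq.~\eqref{eq:infinite} gives $\sup_m\overline P_m(t)\to0$. This proves the dichotomy seen numerically in Ref.~\cite{AG}, for every non-lattice $p$.

That dichotomy is special to the clean chain. Keep $\langle\tau\rangle=\infty$ and add a static potential $\sum_nV_n|n\rangle\langle n|$, with $\Theta$ computed from the new Hamiltonian.

(a) For bounded, non-constant, independent and identically distributed $V_n$, the spectrum is almost surely pure point~\cite{CKM}. Then $Z=1$, and a stationary state exists however weak the disorder and however heavy the tail of $p$.

(b) For $V_n=V\cos(2\pi\beta n+\varphi)$, with Diophantine $\beta$ and almost every $\varphi$, the spectrum is continuous for $|V|<\gamma$ and pure point for $|V|>\gamma$~\cite{Jito}. A stationary state is absent in the first regime and present in the second.

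(c) A single impurity, $V_n=V\delta_{n0}$, has one bound state, with $|\psi_n|^2=\ee^{-2\kappa|n|}\tanh\kappa$ and $\sinh\kappa=|V|/\gamma$. Hence $\overline P_m(t)\to Z|\psi_m|^2$, with $Z=\Theta_l|\psi_{n_l}|^2+\Theta_r|\psi_{n_r}|^2$. The remaining fraction $1-Z$ escapes.

\subsection{Effects of a periodic field}
\label{sec:forcing}

We first verify the mixing condition. If it failed at some $t'$, every factor of every $G_n(t')$ would almost surely have $R=0$. Then $w(t'-x)=w(t')$ for all $x$ in the support of any $t_n$. For non-lattice $p$, the union of these supports comes within any prescribed distance of all sufficiently large $x$~\cite{Feller}. Since $|\dot w|=1$, it would follow that $w(t'-x)\to w(t')$ as $x\to\infty$. This contradicts the bound $|w(t+h)-w(t)|\ge h-h^2\max|f|/2$. The condition therefore always holds.

For a finite mean, $\overline P_m(t)$ approaches the periodic profile
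\begin{equation}
\overline P_m^{\,\infty}(t)=\frac1{\langle\tau\rangle}\sum_{k=l,r}\int_0^\infty\dd a\,F(a)\,\Theta_k(t-a)\,J^2_{m-n_k}\big(\gamma R(t,t-a)\big).
\label{eq:Pdriven}
\end{equation}
The time-independent formula of Ref.~\cite{AG} has $R(a,0)$ in place of $R(t,t-a)$. It describes a field whose phase is restarted at each reset. For a field that keeps running, the conclusion changes: \emph{under exponential resetting, the profile~\eqref{eq:Pdriven} is independent of time if and only if $f$ is constant.}

A constant $f$ is a static case, so only the converse needs proof. Put $b_k(t)=\lambda\int_0^\infty\dd a\,\ee^{-\lambda a}\Theta_k(t-a)$, so that $b_l+b_r=1$. The first two moments of the profile are $\sum_kb_kn_k$ and $\sum_kb_kn_k^2+\gamma^2D(t)/2$, where
\begin{equation}
D(t)=\lambda\int_{-\infty}^t\dd t'\,\ee^{-\lambda(t-t')}|w(t)-w(t')|^2 .
\end{equation}
If the profile is constant, the first moment forces the $b_k$ to be constant, and the second then forces $D$ to be constant. Introduce
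\begin{equation}
y(t)=\lambda\,\ee^{-\ii\eta(t)}\int_{-\infty}^t\dd t'\,\ee^{-\lambda(t-t')}[w(t)-w(t')],
\end{equation}
which satisfies $|y|\le1/\lambda$. Differentiation gives
\begin{equation}
\dot y=1-(\lambda+\ii f)y,\qquad \dot D=2\,\mathrm{Re}\,y-\lambda D,\qquad \frac{\dd|y|^2}{\dd t}=2\,\mathrm{Re}\,y-2\lambda|y|^2 .
\end{equation}
The second equation makes $\mathrm{Re}\,y$ constant. The third then makes $|y|^2$ constant, because it is bounded on the whole real line. By continuity $y$ is constant, and the first equation shows that $f$ is constant, as claimed.

For an infinite mean, take $f=F_0\cos\omega_0t$. Then $W$ multiplies Bloch states by $\exp[\ii\gamma\T J_0(F_0/\omega_0)\cos q]$. If $J_0(F_0/\omega_0)\ne0$, it has no eigenvectors and $\sup_m\overline P_m(t)\to0$. At the zeros of $J_0$, the points of dynamic localization~\cite{DK}, we have $W=I$. Result~2 then gives the normalized long-time profile
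\begin{equation}
\overline P_m^{\,\infty}(t)=\frac1\T\sum_{k=l,r}\int_0^\T\dd t'\,\Theta_k(t')\,J^2_{m-n_k}\big(\gamma R(t,t')\big).
\end{equation}

\section{Conditional resetting at power-law-distributed times}
\label{sec:power}

Let $H$ be static and $F(t)\sim\mathrm{const}\times t^{-\alpha}$ with $0<\alpha<1$. Assume the hypotheses of Result~4, and that $\sigma_*$ does not commute with $H$. Appendix~\ref{app:speed} shows that
\begin{equation}
\limsup_{t\to\infty}\;t^{\min(\alpha,1-\alpha)}\max_j\|\rb_j(t)-\sigma_D\|_2>0 .
\label{eq:exponent}
\end{equation}

This exponent cannot be improved. To see this, let $B_\alpha$ have the beta distribution with parameters $(\alpha,1-\alpha)$, for which $\langle(z+vB_\alpha)^{-1}\rangle=z^{\alpha-1}(z+v)^{-\alpha}$. Choose $F(t)=\langle\ee^{-\lambda tB_\alpha}\rangle$. This is a mixture of exponentials with tail $(\lambda t)^{-\alpha}/\Gamma(1-\alpha)$. Equation~\eqref{eq:claplace} becomes
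\begin{equation}
\widetilde c_\omega(z)=z^{-\alpha}(z+\ii\omega)^{\alpha-1}\Big(\frac{z+\lambda}{z+\lambda+\ii\omega}\Big)^{\alpha}.
\end{equation}
With $\phi_\alpha(t)=\langle\ee^{-\ii\omega tB_\alpha}\rangle={}_1F_1(\alpha;1;-\ii\omega t)$, its inverse is
\begin{equation}
c_\omega(t)=\phi_{1-\alpha}(t)+\int_0^t\dd t'\,\ee^{-\lambda t'}\dot\phi_\alpha(t')\,\phi_{1-\alpha}(t-t').
\end{equation}
Here $|\dot\phi_\alpha|\le|\omega|$, and $\phi_{1-\alpha}(t)=O(t^{-\alpha}+t^{\alpha-1})$ for $\omega\neq0$~\cite{DLMF}. Every finite-dimensional system with unconditional resets and this $F$ therefore relaxes as $O(t^{-\min(\alpha,1-\alpha)})$. At $\alpha=1/2$, this is the exponent of Result~4.

Finally, consider the mean-squared displacement (MSD) of the clean, undriven TBM. We use the distribution of Ref.~\cite{AG}, $F(t)=\min\{1,(\tau_0/t)^\alpha\}$ with $\alpha>0$. Equation~\eqref{eq:prop} gives exactly
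\begin{equation}
\overline S(t)=\frac{\gamma^2}2\langle A_t^2\rangle+\big\langle(n_{j_t}-n_0)^2\big\rangle,\qquad
\langle A_t^2\rangle=\sum_{n\ge0}\big\langle h(t-t_n)\big\rangle,
\end{equation}
where $h(a)=a^2F(a)$ for $a\ge0$ and $h(a)=0$ otherwise. The last term of $\overline S$ is bounded.

For $\alpha<1$, (R3) gives $\langle A_t^2\rangle$. For $\alpha>3$, the key renewal theorem~\cite{Feller} gives $\langle A_t^2\rangle\to\langle\tau\rangle^{-1}\int_0^\infty h$. For $1<\alpha\le3$, divide $[0,t]$ into unit cells and apply (R1). Away from the two ends, $h$ is asymptotically constant across each cell. A fixed number of end cells contributes $O(1+h(t))=o(\int_0^th)$. Hence $\langle A_t^2\rangle\sim\langle\tau\rangle^{-1}\int_0^th$. Altogether,
\begin{equation}
\overline S(t)\sim
\begin{cases}
\frac14(1-\alpha)(2-\alpha)\,\gamma^2t^2, & 0<\alpha<1,\\[2pt]
\frac{\alpha-1}{2\alpha(3-\alpha)}\,\gamma^2\tau_0^{\alpha-1}t^{3-\alpha}, & 1<\alpha<3,\\[2pt]
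\frac13\gamma^2\tau_0^2\ln(t/\tau_0), & \alpha=3,\\[2pt]
\frac{\alpha-1}{6(\alpha-3)}\,\gamma^2\tau_0^2+\sum_{k=l,r}\Theta_k(n_k-n_0)^2, & \alpha>3.
\end{cases}
\end{equation}
At $\alpha=1$ the MSD also diverges, since (R1) implies $A_t\to\infty$ in probability. The MSD thus saturates only for $\alpha>3$, rather than for $\alpha>2$ as inferred from simulations in Ref.~\cite{AG}. The same threshold was found for an unconditional discrete-time walk in Ref.~\cite{Das}.

\section{Conclusions}
\label{sec:concl}

We have determined the long-time state under conditional resetting for all static Hamiltonians and all non-lattice waiting times, and for periodic drives under a mixing condition. A finite mean always confines the system. An infinite mean dephases it and retains exactly its bound part. This dephasing cannot beat $t^{-1/2}$ from all reset states, and for unconditional resets the arcsine protocol minimizes the time-averaged purity. For the TBM, we obtained the long-time profile for general waiting times, and amended the earlier conclusions on periodic forcing and on the MSD.

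Our proofs use a finite number of reset states and waiting times that do not depend on the outcomes. Removing either restriction is open, as is the sharp constant in Eq.~\eqref{eq:speed}.

\appendix

\section{Derivation of Eq.~\eqref{eq:reduction} in the static case}
\label{app:static}

We adapt the compactness argument of Feller's proof of the renewal theorem~\cite{Feller}, allowing the test function to vary with time. Call a family $\mathcal G$ of functions on $[0,\infty)$ \emph{admissible} if its members satisfy $|g|\le1$ and share a modulus of continuity $\varepsilon(h)$, with $\varepsilon(h)\to0$ as $h\to0$. Row vectors carry the $\ell^1$ norm.

\emph{Step 1: a limiting equation.} Take any $g_n\in\mathcal G$ and any times $\theta_n\to\infty$. Let $u_n(t)$ be the row vector with components $\langle g_n(A_t)\mathbf 1(j_t=k)\rangle$, and set $u_n(t)=0$ for $t<0$. With $Q(\dd\tau)=\Omega(\tau)p(\dd\tau)$, summing over the number of resets gives $u_n=\sum_{l\ge0}\nu\,Q^{*l}*(g_nF)$. The scalar factor $g_nF$ commutes with $Q$ under convolution. For $t\ge0$ we therefore have
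\begin{equation}
u_n(t)=\nu\,g_n(t)F(t)+\int u_n(t-\tau)\,Q(\dd\tau).
\label{eq:A1}
\end{equation}
If no reset occurs in $(t,t+h]$, the label is unchanged and the age grows by $h$. By (R1), for all real $x$ and $h>0$,
\begin{equation}
\limsup_n|u_n(\theta_n+x+h)-u_n(\theta_n+x)|\le\varepsilon(h)+2h/\langle\tau\rangle .
\end{equation}
Choose a subsequence along which $u_n(\theta_n+x)$ converges for all rational $x$. By this bound it converges for all real $x$, to a bounded continuous function $u(x)$. Dominated convergence in Eq.~\eqref{eq:A1} gives $u=u*Q$ on the real line.

\emph{Step 2: $u$ is constant.} We claim that $\det[I-\widetilde Q(\ii y)]\ne0$ for real $y\ne0$. Otherwise $\widetilde Q(\ii y)v=v$ for some $v$ with $\max_j|v_j|=1$. If $|v_j|=1$, then
\begin{equation}
v_j=\int p(\dd\tau)\sum_k\Omega_{jk}(\tau)\,\ee^{-\ii y\tau}v_k
\end{equation}
expresses a point of the unit circle as an average of points of the unit disc. For almost every $\tau$, therefore, $v_k=\ee^{\ii y\tau}v_j$ for some $k$. Multiplication by $\ee^{\ii y\tau}$ thus maps the set $\{v_j:|v_j|=1\}$ into itself. This set has at most $K$ points, so $K!\,y\tau\in2\pi\mathbb Z$ almost surely. That is impossible for non-lattice $p$.

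Now convolve $u*(\delta I-Q)=0$ with the adjugate of $\delta I-Q$, where $\delta$ is the unit mass at zero. This gives $u_k*\Delta=0$ for each $k$. Here $\Delta$ is the convolution determinant, a finite measure with Fourier transform $\det[I-\widetilde Q(\ii y)]$. Wiener's theorem states that if a bounded function is annihilated by convolution with an integrable one, its Fourier transform is supported on the zeros of the transform of the latter~\cite{Rudin}. Apply it to $\Delta$ convolved with a Gaussian. The transform of $u_k$ is supported at the origin, so $u_k$ is a bounded polynomial, hence a constant.

The sequences $g_n$ and $\theta_n$ were arbitrary. Summing over components, we conclude that for each real $x$,
\begin{equation}
\lim_{t\to\infty}\,\sup_{g\in\mathcal G}\big|\langle g(A_{t+x})\rangle-\langle g(A_t)\rangle\big|=0 .
\label{eq:shift}
\end{equation}
This statement involves only the reset times, so it also holds in the driven case.

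\emph{Step 3: the value of $u$.} A constant solution obeys $u=u\Ob$, and hence $u=u\Ob^\infty$. The label $k_l$ chosen at the $l$th reset is a Markov chain with matrix $\Ob$. The rows of $\Ob^\infty$ coincide within each recurrent class. If $k_l$ is recurrent and $t_l\le t$, the rows with indices $j_t$ and $k_l$ therefore agree almost surely. Given the first $l$ intervals and outcomes, with $t_l\le t$, the age $A_t$ is distributed as the age of a fresh process at time $t-t_l$. Equation~\eqref{eq:shift} and dominated convergence give
\begin{equation}
\limsup_n\big|u_n(\theta_n)\Ob^\infty-\langle g_n(A_{\theta_n})\rangle\,\nu\,\Ob^{\,l}\,\Ob^\infty\big|\le2\,\mathrm{Prob}(k_l\text{ is transient}).
\end{equation}
We have $\nu\,\Ob^{\,l}\,\Ob^\infty=\Theta$, and the right side vanishes as $l\to\infty$. Since the sequences were arbitrary,
\begin{equation}
\lim_{t\to\infty}\,\sup_{g\in\mathcal G}\big|\langle g(A_t)\mathbf 1(j_t=k)\rangle-\Theta_k\langle g(A_t)\rangle\big|=0 .
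\end{equation}
The functions $g(a)=\Tr[O\,\ee^{-\ii\mathcal La}\sigma_k]$ with $\|O\|\le1$ form an admissible family, because $\|\ee^{-\ii\mathcal Lh}\sigma_k-\sigma_k\|_1\to0$ as $h\to0$. Summing over $k$ and taking the supremum over $O$ proves Eq.~\eqref{eq:reduction}.

\section{Derivation of Eq.~\eqref{eq:reduction} in the driven case}
\label{app:driven}

We use Dobrushin's coefficient and backward products~\cite{Seneta}. For a stochastic matrix $G$, let $d(G)$ be half the largest $\ell^1$ distance between two rows. It is submultiplicative, and $d(G)<1$ if $G$ has a strictly positive column.

\emph{Step 1: the weights.} The functions $\langle d(G_n(t'))\rangle$ are continuous, periodic in $t'$ and non-increasing in $n$. Let $\kappa_n$ be their maximum over $t'$. The mixing condition and compactness of the period give $\kappa_n<1$ for some $n$. Independence of the intervals gives $\kappa_{n+n'}\le\kappa_n\kappa_{n'}$, so $\kappa_n\to0$.

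The rows of $G_{n+n'}$ are convex combinations of the rows of $G_n$. All rows of $\langle G_n(t')\rangle$ therefore converge, with error at most $2\kappa_n$, to one continuous periodic probability vector $\Theta(t')$. Conditioning on $\tau_1$ gives Eq.~\eqref{eq:Thetadriven}. Iterating that equation $n$ times shows that any other probability-vector solution is within $4\kappa_n$ of $\Theta$, which proves uniqueness.

\emph{Step 2: decoupling.} For $\|O\|\le1$, let $o(t')$ be the column vector with entries $\Tr[O\,\U(t,t')\sigma_k]$. Its modulus of continuity is controlled by $\sup_{t'}\|\U(t'+h,t')\sigma_k-\sigma_k\|_1$. This is independent of $O$ and $t$, and vanishes as $h\to0$ by periodicity.

Let $N$ be the number of resets up to time $t$, and let $L=t-A_t$. Then
\begin{equation}
\Tr[O\rb(t)]=\big\langle\nu\,\Omega(0,t_1)\cdots\Omega(t_{N-1},t_N)\,o(L)\big\rangle .
\end{equation}
Fix $n$. The probability that $N<n$ vanishes as $t\to\infty$. For $N\ge n$, the last $n$ factors form the matrix $G_n(L)$ built from $\tau_N,\dots,\tau_{N-n+1}$. Deleting the earlier factors changes the quantity being averaged by at most $2d(G_n(L))$.

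At each value of $N$, reversing the order of $\tau_1,\dots,\tau_N$ preserves $N$, $L$ and the joint distribution of the intervals. For any bounded measurable $\Phi$, it follows that
\begin{equation}
\big\langle\Phi(L;\tau_N,\dots,\tau_{N-n+1})\mathbf 1(N\ge n)\big\rangle
=\int_{t_n\le t}\prod_{i=1}^np(\dd\tau_i)\,\big\langle\Phi(t-A_{t-t_n};\tau_1,\dots,\tau_n)\big\rangle,
\end{equation}
where the last average is over a fresh renewal process.

Apply this to $\Phi=\nu G_no$ and to $\Phi=d(G_n)$. At fixed $\tau_1,\dots,\tau_n$, the functions $a\mapsto\Phi(t-a;\tau_1,\dots,\tau_n)$ form an admissible family as $t$ and $O$ vary. By Eq.~\eqref{eq:shift} and dominated convergence, we may replace $A_{t-t_n}$ by $A_t$ and drop the restriction $t_n\le t$. Step~1 then gives
\begin{equation}
\limsup_{t\to\infty}\,\sup_{\|O\|\le1}\big|\Tr[O\rb(t)]-\langle\Theta(L)\,o(L)\rangle\big|\le4\kappa_n .
\end{equation}
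Letting $n\to\infty$ proves Eq.~\eqref{eq:reduction}.

\section{Derivation of Result 2}
\label{app:infinite}

Let $\langle\tau\rangle=\infty$ and $x>0$. By (R1), $A_{t+x}=A_t+x$ with probability tending to one. Equation~\eqref{eq:shift} becomes
\begin{equation}
\lim_{t\to\infty}\,\sup_{g\in\mathcal G}\big|\langle g(A_t+x)\rangle-\langle g(A_t)\rangle\big|=0 .
\label{eq:translate}
\end{equation}
Put $\xi(t')=\U(0,t')\sigma_*(t')$, which is uniformly continuous in trace norm. Apply Eq.~\eqref{eq:translate} to $g(a)=\Tr[O\,\xi(t-a)]$ and average over $0\le x\le X$. With Eq.~\eqref{eq:reduction}, this gives for each $X$
\begin{equation}
\lim_{t\to\infty}\big\|\U(0,t)\rb(t)-\langle\xi_X(t-A_t)\rangle\big\|_1=0,\qquad
\xi_X(t')=\frac1X\int_0^X\dd x\,\xi(t'-x).
\label{eq:smoothed}
\end{equation}

In the static case, $\xi(t')=\ee^{\ii\mathcal Lt'}\sigma_*$. In the driven case, $\xi(t'-\T)=W\xi(t')W^\dagger$, and incomplete periods contribute $O(\T/X)$ to $\xi_X$. Both conjugations are unitary on the Hilbert--Schmidt space. By von Neumann's mean ergodic theorem~\cite{RS}, their averages converge strongly to the orthogonal projection onto the invariant operators.

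The Hermitian and anti-Hermitian parts of an invariant operator are compact and commute with the evolution. Their eigenspaces with nonzero eigenvalue are finite-dimensional and invariant, and hence are spanned by eigenvectors of $H$ or $W$. The projection is therefore $Y\mapsto\sum_\epsilon\Pi_\epsilon Y\Pi_\epsilon$. It follows that $\|\xi_X(t')-\sigma_D\|_2\to0$ as $X\to\infty$. The convergence is uniform in $t'$, because the conjugations are isometries that fix $\sigma_D$. Taking $t\to\infty$ and then $X\to\infty$ in Eq.~\eqref{eq:smoothed} proves Eq.~\eqref{eq:infinite}.

Suppose $Z=1$. Choose a finite-rank projector $P$ with $\Tr(P\sigma_D)>1-\varepsilon$. On the range of $P$, Hilbert--Schmidt convergence of $\U(0,t)\rb(t)$ implies trace-norm convergence. The remainder is controlled by the Cauchy--Schwarz bound $\|\rho-P\rho P\|_1\le2\sqrt{1-\Tr(P\rho)}$, valid for every state. Hence $\limsup_t\|\U(0,t)\rb(t)-\sigma_D\|_1\le4\sqrt\varepsilon$, and $\varepsilon$ is arbitrary.

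Suppose $Z<1$. For any compact set of states, there is a finite-rank projector $P$ with $\Tr(P\rho)>1-\varepsilon$ throughout the set. Equation~\eqref{eq:infinite} gives $\limsup_t\Tr[P\rb(t)]\le Z$. The distance to the set is therefore asymptotically at least $1-Z-\varepsilon$. A stationary state and a continuous periodic orbit are both compact sets, so neither can be approached.

\section{Derivation of Eqs.~\eqref{eq:speed} and \eqref{eq:exponent}}
\label{app:speed}

The spectral theorem identifies the closed span of $\{\ee^{-\ii\mathcal La}\sigma_*:a\in\mathbb R\}$ with $L^2(\mu)$. Under this identification, $\sigma_*$ is the function $1$, $\mathcal L$ is multiplication by $\omega$, and $\sigma_D$ is the indicator of $\omega=0$. The orthogonal projection onto this span commutes with the evolution. Let $x_k(\omega)$ be the projection of $\sigma_k$. For $\mu$-almost every $\omega$ we have $\sum_k\Theta_kx_k(\omega)=1$, and so $\max_k|x_k(\omega)|\ge1$.

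The projection of $\rb_j(t)$ is $c_j(t,\omega)=\langle\ee^{-\ii\omega A_t}x_{j_t}(\omega)\rangle$, with initial label $j$. Thus
\begin{equation}
e_j(t)^2\equiv\|\rb_j(t)-\sigma_D\|_2^2\ \ge\int_{\omega\ne0}\mu(\dd\omega)\,|c_j(t,\omega)|^2 .
\end{equation}
Fix $\omega\ne0$. Conditioning on the first reset and taking the Laplace transform gives the vector equation
\begin{equation}
[I-\widetilde Q(z)]\,\widetilde c(z,\omega)=\widetilde F(z+\ii\omega)\,x(\omega).
\label{eq:D2}
\end{equation}
Define $C(s,\omega)=\max_j\int_0^\infty\dd t\,\ee^{-st}|c_j(t,\omega)|$. We evaluate Eq.~\eqref{eq:D2} at two points.

At $z=s-\ii\omega$, the absolute row sums of $I-\widetilde Q(z)$ are at most $2$. Hence
\begin{equation}
2\,C(s,\omega)\ge\widetilde F(s).
\label{eq:D3}
\end{equation}
At $z=s$, the matrix $\widetilde Q(s)/\widetilde p(s)$ is stochastic. Let $\Theta^{(s)}$ be an invariant probability vector of it. Every limit point of $\Theta^{(s)}$ as $s\to0$ is invariant for $\Ob$, so $\Theta^{(s)}\to\Theta$ by uniqueness. Multiplying Eq.~\eqref{eq:D2} by $\Theta^{(s)}$ and using $1-\widetilde p(s)=s\widetilde F(s)$ gives
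\begin{equation}
s\widetilde F(s)\,C(s,\omega)\ \ge\ |\widetilde F(s+\ii\omega)|\,|\Theta^{(s)}x(\omega)|
\ \xrightarrow{\,s\to0\,}\ \frac{|1-\widetilde p(\ii\omega)|}{|\omega|}.
\label{eq:D4}
\end{equation}
In the product of Eqs.~\eqref{eq:D3} and~\eqref{eq:D4}, the factor $\widetilde F(s)$ cancels:
\begin{equation}
\liminf_{s\to0}\;s\,C(s,\omega)^2\ge\frac{|1-\widetilde p(\ii\omega)|}{2|\omega|}.
\end{equation}
On the other hand, Minkowski's integral inequality gives
\begin{equation}
\int_{\omega\ne0}\mu(\dd\omega)\,C(s,\omega)^2\le\sum_j\Big[\int_0^\infty\dd t\,\ee^{-st}e_j(t)\Big]^2 .
\label{eq:D6}
\end{equation}
Multiply by $s$ and let $s\to0$. Each $e_j$ is bounded and $\int_0^\infty\dd t\,\ee^{-st}t^{-1/2}=\sqrt{\pi/s}$, so the upper limit of the right side is at most $\pi\sum_j\limsup_tt\,e_j(t)^2$. Fatou's lemma on the left side proves Eq.~\eqref{eq:speed}.

For a power-law tail with $0<\alpha<1$, we have $\widetilde F(s)\sim\mathrm{const}\times s^{\alpha-1}$. Equations~\eqref{eq:D3} and~\eqref{eq:D4} then bound $C(s,\omega)$ below, at small $s$, by positive multiples of $s^{\alpha-1}$ and $s^{-\alpha}$. Put $\beta=\min(\alpha,1-\alpha)$. If every $e_j(t)$ were $o(t^{-\beta})$, the right side of Eq.~\eqref{eq:D6} would be $o(s^{2\beta-2})$. By Fatou's lemma this contradicts the lower bounds, which proves Eq.~\eqref{eq:exponent}.

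\end{document}
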